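\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Wind}{Wind}
\DeclareMathOperator{\ins}{int}
\DeclareMathOperator{\dv}{div}
\newcommand{\tw}{\widetilde w}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}

\title[A local proof of the flow formula for edge vectors]{Edge vectors on plabic networks in the disk: a local proof of the flow formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abenda and Grinevich attached to each edge of a plabic network in the disk a vector, defined by a signed sum over walks to the boundary. They proved that its components are ratios of generating polynomials of edge flows and conservative flows. We give a short self-contained proof of this formula.

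We show that the sign of an edge flow counts its crossings with a few parallel rays, one of which starts on the initial edge. The linear relations for the numerators can then be checked at a single vertex. The only cancellation is between two occurrences of the same set of edges, and it holds because, among three edges at a vertex, an odd number of pairs lie on the same side of a line. The proof needs no loop erasure, no involution on walks, no determinant and no theorem on rotation numbers.

The same count gives the full rank of the system of relations and identifies its solution at the sources with Postnikov's boundary measurement matrix.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Postnikov \cite{Pos} parametrized the cells of the totally non-negative Grassmannian by planar directed networks in the disk. The entries of his boundary measurement matrix are signed sums over walks from boundary sources to boundary sinks, and they are infinite series when the network has directed cycles. Talaska \cite{Tal1} summed these series: every maximal minor is a ratio of two polynomials that enumerate flows.

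Abenda and Grinevich \cite{AG1} carried the measurement into the interior of the network, with applications to Lam's spaces of relations \cite{Lam,AG3} and to KP divisors \cite{AG4}. They fix a direction in the plane, following \cite{GSV}, and use it to give a sign to every walk from an arbitrary edge $e$ to a sink. The signed sums form the edge vector $E_e$. Their principal result \cite[Theorem 3.12]{AG1} expresses $E_e$ through edge flows and conservative flows.

The proof in \cite{AG1}, see also \cite{AG2}, erases loops from walks and adapts Talaska's sign-reversing involution to the infinite set of pairs made of a walk and a conservative flow. One may instead apply a general formula for the path matrix of a directed graph. Such a formula goes back to Mason \cite{Mas} and can be obtained from Cramer's rule, from heaps of cycles \cite{Vie}, from an involution \cite{Tal2} or from Grassmann integrals \cite{CT}. Machacek \cite{Mach} treats boundary measurements in this way. Each of these routes has two ingredients. The first is an identity that moves cycles into and out of walks. The second is the theorem that a simple closed plane curve has rotation number $\pm1$ \cite{Hopf,Whi}, which makes the denominator subtraction-free. In \cite{AG1} a further topological argument determines the signs at the boundary.

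In this paper both ingredients are replaced by one elementary count. The winding number of an edge flow has the parity of the number of its edges lying above a point of the initial edge. This description does not distinguish the path of the flow from its cycles, so the linear relation at a vertex becomes a statement about at most three segments. Planarity is used only through the fact that a point moving along an edge does not cross other edges.

The method has precedents in other models. Checking local relations for a signed sum over configurations is the usual way to handle Smirnov's observables; see \cite{CCK} and, for a cancellation in pairs at a trivalent vertex, \cite{DS}. In the Ising model, winding phases are known to be equivalent to crossings with the disorder lines of Kadanoff and Ceva \cite{KC,CCK}. Such lines also occur for dimers \cite{ALW}, and Speyer \cite{Sp} constructs Kasteleyn signs by following crossing parities under a deformation. For a single path our sign rule is a mod $2$ version of Hopf's comparison of tangents with secants \cite{Hopf}, and Lemma~\ref{lem:slide} is the parity argument familiar from the polygonal Jordan theorem. To our knowledge, the sign rule for edge flows and the resulting local proof are new.

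\smallskip

\paragraph{\textbf{Main results and plan of the paper}}
Section~\ref{sec:networks} fixes the setting. In Section~\ref{sec:vectors} we define edge vectors and flows, establish the sign rule (Proposition~\ref{prop:rule}) and prove the flow formula (Theorem~\ref{theo:main}). These two sections use no outside result. Section~\ref{sec:rank} derives the two statements that accompany the formula in \cite{AG1}: the full rank of the linear system (Theorem~\ref{theo:rank}) and the values at the boundary sources (Corollary~\ref{cor:boundary}). We do not discuss the transformation rules of edge vectors, which are also studied in \cite{AG1}.

\section{Plabic networks and gauge rays}\label{sec:networks}

The definitions in this section are those of \cite{Pos,AG1}, with the upper half-plane as the model of the disk. The symbol $\equiv$ denotes congruence modulo $2$.

\begin{definition}\textbf{Plabic network.}
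A plabic network is a finite directed graph with a weight $w_e$ on each edge $e$, drawn in the closed upper half-plane so that:
\begin{enumerate}
\item The edges are straight segments that meet only at common endpoints;
\item The graph meets the horizontal axis only at the boundary vertices $b_1,\dots,b_n$, which occur in this order and have degree one;
\item Every other vertex, called internal, is bivalent or trivalent, and has exactly one incoming edge or exactly one outgoing edge (\emph{perfectness}).
\end{enumerate}
We write $I$ for the set of indices of the boundary sources and $\bar I$ for that of the boundary sinks. The weight $w(\cdot)$ of a set or a sequence of edges is the product of the weights of its members.
\end{definition}

We say that $f$ \emph{follows} $e$ if $f$ starts where $e$ ends. A \emph{walk} is a sequence of edges in which each edge follows the preceding one.

\begin{definition}\textbf{Gauge direction, intersection and winding numbers.}
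A gauge direction $\mathfrak l$ points into the upper half-plane, is parallel to no edge, and is such that the rays with direction $\mathfrak l$ from the boundary vertices avoid the internal vertices.
\begin{enumerate}
\item $\ins(e)$ is the number of sources whose open ray meets $e$.
\item Let $f$ follow $e$. If $\mathfrak l$ is a combination of the vectors $e$ and $f$ with positive coefficients, then $\wind(e,f)=\pm1$ is the sign of $\det(e,f)$. Otherwise $\wind(e,f)=0$.
\item For a walk $P=(e_1,\dots,e_m)$,
\[
\ins(P)=\sum_{r=1}^m\ins(e_r),\qquad \wind(P)=\sum_{r=1}^{m-1}\wind(e_r,e_{r+1}).
\]
\end{enumerate}
\end{definition}

A small rotation of $\mathfrak l$ changes none of these numbers, and neither does a shear of the half-plane. We therefore assume that \emph{$\mathfrak l$ points vertically upwards and no two vertices lie on the same vertical line}.

\begin{remark}
In \cite{AG1} two edges with the same endpoints may be drawn on one segment, their indices being defined by separating them slightly. This case reduces to ours: bend one of the two edges slightly at a new bivalent vertex, where the winding number is zero. The bound on the valency is never used below.
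\end{remark}

\section{Edge vectors and their representation by flows}\label{sec:vectors}

\begin{definition}\textbf{Edge vectors \cite{AG1}.}
Assign a vector $B_j$ to each sink $b_j$. The edge vector at $e$ is $E_e=\sum_{j\in\bar I}(E_e)_j B_j$, where
\begin{equation}\label{eq:walks}
(E_e)_j=\sum_{P:\,e\to b_j}(-1)^{\wind(P)+\ins(P)}\,w(P)
\end{equation}
and the sum runs over all walks with first edge $e$ that end at $b_j$.
\end{definition}

We read \eqref{eq:walks} as a formal power series in the weights; it converges absolutely when they are small. Put $\tw_e=(-1)^{\ins(e)}w_e$, and extend $\tw$ multiplicatively to sets of edges. Define a matrix $T$ and column vectors $\beta^j$, all indexed by the edges, by
\[
T_{ef}=\begin{cases}(-1)^{\wind(e,f)}\,\tw_e&\text{if $f$ follows $e$,}\\ 0&\text{otherwise,}\end{cases}
\qquad
\beta^j_e=\begin{cases}\tw_e&\text{if $e$ ends at $b_j$,}\\ 0&\text{otherwise.}\end{cases}
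\]
Splitting off the first edge of each walk gives
\begin{equation}\label{eq:system}
(E_e)_j=\sum_f T_{ef}\,(E_f)_j+\beta^j_e .
\end{equation}
These are the relations of \cite{AG1} at the internal vertices, together with the boundary conditions at the sinks.

\subsection{Conservative flows and edge flows}\label{sec:flows}

For a set $F$ of edges, let $\dv_F(V)$ be the number of edges of $F$ leaving the vertex $V$ minus the number entering it.

\begin{definition}\textbf{Flows \cite{Tal1,AG1}.}
The set $F$ is a \emph{conservative flow} if $\dv_F=0$. It is a \emph{flow from $U$ to $b_j$} if $\dv_F$ equals $1$ at $U$, $-1$ at $b_j$ and $0$ elsewhere. An \emph{edge flow at $e$} is a flow from the initial vertex of $e$ that contains $e$. We denote by $\FF_{e,b_j}$ the set of edge flows at $e$ going to $b_j$, and by $\CC$ the set of conservative flows, the empty one included. We put
\[
Z=\sum_{C\in\CC}w(C).
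\]
\end{definition}

Let $e$ end at an internal vertex $V$. A flow $H$ from $V$ is of one of two types:
\begin{itemize}
\item[(a)] $H$ has a single edge $f$ at $V$, and this edge leaves $V$;
\item[(b)] $H$ has three edges at $V$, namely $e$ and two edges $f,f'$ leaving $V$.
\end{itemize}
Indeed, if $H$ contains an edge entering $V$, then it contains two leaving $V$, so by perfectness $e$ is the only edge entering $V$. It follows that
\begin{equation}\label{eq:bijection}
\FF_{e,b_j}=\bigl\{H\cup\{e\}\ :\ H\text{ is a flow of type (a) from $V$ to $b_j$}\bigr\}.
\end{equation}

Thus removing $e$ from $F\in\FF_{e,b_j}$ leaves an edge flow at a uniquely determined edge $f$ that follows $e$. Repeating this, we remove a walk $P$ from $e$ to $b_j$ with distinct edges and are left with a conservative flow $C$. Every step is forced, so $F=P\sqcup C$ is the only decomposition of this kind. As in \cite{AG1}, we set
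\[
\wind(F)=\wind(P),\qquad \ins(F)=\ins(P).
\]

\subsection{The sign of an edge flow}\label{sec:sign}

For a point $p$ and a set $F$ of edges, let $c(p,F)$ be the number of edges of $F$ that meet the open ray going up from $p$.

For edges $e,g$ with a common endpoint $V$, put $a(e,g)=1$ if they lie on the same side of the vertical line through $V$ and $g$ is strictly above $e$. Put $a(e,g)=0$ otherwise. For $e\neq g$, the sum $a(e,g)+a(g,e)$ is $1$ if the two edges are on the same side and $0$ if they are not. Moreover,
\begin{equation}\label{eq:wind}
\wind(e,f)\equiv a(e,f)\qquad\text{if $f$ follows $e$.}
\end{equation}
To see this, note that a positive combination of the vectors $e$ and $f$ can be vertical only if both edges lie on the same side of $V$. In that case it points upwards exactly when $f$ is above $e$.

\begin{lemma}\label{lem:slide}\textbf{Sliding the ray along an edge.}
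Let $e$ be an edge and $F$ a set of edges. Assume that no vertex of odd degree in $F$ lies vertically above an interior point of $e$. Then $c(p,F)$ has the same parity, denoted $c_e(F)$, at all interior points $p$ of $e$ that are not below a vertex. For either endpoint $V$ of $e$,
\begin{equation}\label{eq:local}
c_e(F)\equiv c(V,F)+\sum_{g\in F,\ g\ni V}a(e,g).
\end{equation}
\end{lemma}

\begin{proof}
Move $p$ along $e$. It crosses no edge, so $c(p,F)$ changes only when the ray passes through a vertex $W$. The edges of $F$ on one side of $W$ are then replaced by those on the other side. As $W$ has even degree in $F$, the parity is preserved.

Now take $p$ close to $V$. An edge not containing $V$ meets the ray from $p$ exactly when it meets the ray from $V$. An edge $g$ containing $V$ misses the ray from $V$, and it meets the ray from $p$ exactly when $a(e,g)=1$.
\end{proof}

Suppose that $f$ follows $e$ at $V$ and is the only edge of $H$ at $V$. Applying \eqref{eq:local} at $V$ to both sides, we get
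\begin{equation}\label{eq:step}
c_e(H\cup\{e\})\equiv a(e,f)+c_f(H),
\end{equation}
provided both parities are defined.

\begin{proposition}\label{prop:rule}\textbf{The ray rule.}
For every $F\in\FF_{e,b_j}$,
\[
\wind(F)\equiv c_e(F),\qquad \ins(F)\equiv\sum_{i\in I}c(b_i,F).
\]
Hence $(-1)^{\wind(F)+\ins(F)}\,w(F)=(-1)^{c_e(F)}\,\tw(F)$.
\end{proposition}

\begin{proof}
The vertices of odd degree in $F$ are $b_j$ and the initial vertex of $e$, so $c_e(F)$ is defined. Write $F=P\sqcup C$ as in Section~\ref{sec:flows}. Since $\dv_C=0$, the flow $C$ crosses the vertical line through a boundary vertex $b$ equally often in the two directions. Thus $c(b,C)$ is even, which gives the second congruence.

Next remove the edges of $P$ one at a time, up to its last edge $h$. By \eqref{eq:step} and \eqref{eq:wind},
\[
c_e(F)\equiv\wind(P)+c_h(C\cup\{h\}).
\]
By \eqref{eq:local} at $b_j$, the last term is congruent to $c(b_j,C)$, which is even.
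\end{proof}

\subsection{The flow formula}

\begin{theorem}\label{theo:main}\textbf{Rational representation of the edge vectors.}
For every plabic network, every gauge direction and every edge $e$,
\begin{equation}\label{eq:main}
E_e=\sum_{j\in\bar I}\ \frac{\displaystyle\sum_{F\in\FF_{e,b_j}}(-1)^{\wind(F)+\ins(F)}\,w(F)}{\displaystyle\sum_{C\in\CC}w(C)}\ B_j .
\end{equation}
In particular, the components of $E_e$ are rational in the weights, with a subtraction-free denominator.
\end{theorem}

\begin{proof}
Fix $j$. By Proposition~\ref{prop:rule}, the numerator in \eqref{eq:main} is
\[
N_e=\sum_{F\in\FF_{e,b_j}}(-1)^{c_e(F)}\,\tw(F).
\]
We claim that the column vector $N=(N_e)$ satisfies
\begin{equation}\label{eq:N}
N=TN+Z\beta^j .
\end{equation}

Suppose first that $e$ ends at a sink, so that $(TN)_e=0$. If the sink is $b_j$, the edge flows at $e$ are the sets $C\cup\{e\}$ with $C\in\CC$, each with the sign $(-1)^{\ins(e)}$, and $N_e=Z\tw_e$. For any other sink, $N_e=0$.

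Suppose now that $e$ ends at an internal vertex $V$. By \eqref{eq:wind},
\[
(TN)_e=\tw_e\sum_{H}\tw(H)\sum_{\substack{f\in H\\ f\text{ leaves }V}}(-1)^{a(e,f)+c_f(H)},
\]
where $H$ runs over the flows from $V$ to $b_j$. By \eqref{eq:bijection} and \eqref{eq:step}, the flows of type (a) contribute exactly $N_e$. For a flow of type (b) the inner sum has two terms. By \eqref{eq:local} at $V$, their exponents add up, modulo $2$, to
\[
\bigl[a(e,f)+a(f,e)\bigr]+\bigl[a(e,f')+a(f',e)\bigr]+\bigl[a(f,f')+a(f',f)\bigr].
\]
This is the number of pairs among $e,f,f'$ that lie on the same side of the vertical line through $V$. It equals $1$ or $3$, so the two terms cancel. This proves \eqref{eq:N}.

By \eqref{eq:system} and \eqref{eq:N}, the series $X_e=N_e-Z\,(E_e)_j$ satisfy $X=TX$, and hence $X=T^mX$ for all $m$. The entries of $T^m$ are homogeneous of degree $m$ in the weights. Therefore $X=0$.
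\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,>=stealth]
\draw (-0.8,0)--(6.8,0);
\node[circle,fill,inner sep=1.2pt,label=below:$b_1$] (b1) at (0,0) {};
\node[circle,fill,inner sep=1.2pt,label=below:$b_2$] (b2) at (6,0) {};
\node[circle,fill,inner sep=2.2pt] (U) at (1,2) {};
\node[circle,draw,inner sep=2.2pt,label=above:$V$] (V) at (5,2) {};
\node[circle,draw,inner sep=2.2pt] (W) at (3,1) {};
\draw[->,thick] (b1)--(U);
\draw[->,thick] (U)--node[above,pos=0.4]{$e$}(V);
\draw[->,thick] (V)--node[below,pos=0.4]{$f$}(W);
\draw[->,thick] (W)--node[below]{$g$}(U);
\draw[->,thick] (V)--node[right]{$h$}(b2);
\draw[->,dashed] (b1)--(0,2.9) node[left]{$\mathfrak l$};
\draw[->,dashed] (3.8,1.4)--(3.8,2.9);
\end{tikzpicture}
\caption{\small\sl The gauge ray at the source and a ray starting on $f$.}\label{fig:example}
\end{figure}

\begin{example}
In Figure~\ref{fig:example} no edge meets the gauge ray, and $Z=1+x$ with $x=w_ew_fw_g$. The flows from $V$ to $b_2$ are $\{h\}$, of type (a), and $H=\{e,f,g,h\}$, of type (b). The ray from $f$ meets $e$, so $c_f(H)\equiv1$, whereas $c_h(H)\equiv0$. Thus $N_f=-xw_h$ and $N_h=(1+x)w_h$. The two occurrences of $H$ cancel in the relation $N_e=w_e(N_f+N_h)=w_ew_h$.
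\end{example}

\section{The linear system and the boundary measurement matrix}\label{sec:rank}

By perfectness, a closed walk with distinct edges is a simple cycle, and cycles without common edges have no common vertices. The conservative flows are therefore the unions of disjoint simple cycles. For a cycle $\gamma=(e_1,\dots,e_m)$, the sum $\wind(\gamma)$ includes the term $\wind(e_m,e_1)$. The following classical fact was not needed above, but it follows from the same count.

\begin{lemma}\label{lem:cycle}\textbf{The sign of a cycle.}
For every simple cycle $\gamma$, the number $\ins(\gamma)$ is even and $\wind(\gamma)$ is odd.
\end{lemma}

\begin{proof}
The first assertion was shown for all conservative flows in the proof of Proposition~\ref{prop:rule}. For the second, let $\gamma=(e_1,\dots,e_m)$ start at its leftmost vertex $L$. This vertex is not above an interior point of an edge of $\gamma$, so $c_{e_r}(\{e_r,\dots,e_m\})$ is defined for every $r$, and it vanishes for $r=m$. Hence \eqref{eq:step} and \eqref{eq:wind} give
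\[
\wind(\gamma)\equiv c_{e_1}(\gamma)+a(e_m,e_1).
\]
By \eqref{eq:local} at $L$ we have $c_{e_1}(\gamma)\equiv a(e_1,e_m)$. Both $e_1$ and $e_m$ lie to the right of $L$, so $a(e_1,e_m)+a(e_m,e_1)=1$.
\end{proof}

\begin{theorem}\label{theo:rank}\textbf{Full rank of the system of relations.}
We have $\det(\mathrm{Id}-T)=Z$. For all positive weights and all vectors $B_j$, the system
\[
X_e=\sum_fT_{ef}X_f+\sum_{j\in\bar I}\beta^j_eB_j
\]
has exactly one solution, given by the right-hand side of \eqref{eq:main}.
\end{theorem}

\begin{proof}
We expand the determinant over permutations of the edges, as in \cite{AG1}. A permutation gives a non-zero term exactly when its non-trivial cycles form a conservative flow. By Lemma~\ref{lem:cycle}, a cycle $\gamma$ of length $m$ contributes the factor
\[
(-1)^{m-1}(-1)^m(-1)^{\wind(\gamma)+\ins(\gamma)}\,w(\gamma)=w(\gamma).
\]
So the determinant is $Z$, which is at least $1$ for positive weights. The polynomial identity \eqref{eq:N} exhibits the solution.
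\end{proof}

The matrix of \cite[Theorem 3.11]{AG1} is obtained from $\mathrm{Id}-T$ by deleting the rows and columns of the edges at the sinks. It has the same determinant, because the corresponding rows of $T$ vanish.

We finally recall Postnikov's boundary measurement matrix $A$, with rows indexed by $I$. Its columns in $I$ form the identity matrix, and for $j\in\bar I$
\[
A_{ij}=(-1)^{\sigma(i,j)}\sum_{P:\,b_i\to b_j}(-1)^{\Wind(P)}\,w(P),
\]
where $\sigma(i,j)$ counts the elements of $I$ strictly between $i$ and $j$. The topological winding index $\Wind(P)$ vanishes on walks without self-intersections. It changes by $\pm1$ when a simple cycle $(e_r,\dots,e_{s-1})$ with $e_s=e_r$ is erased from $P$ \cite[Section 4]{Pos}.

\begin{corollary}\label{cor:boundary}\textbf{Edge vectors at the boundary sources.}
Let $e$ be the edge at the source $b_i$, and let $j\in\bar I$. Then $\wind(F)+\ins(F)\equiv\sigma(i,j)$ for all $F\in\FF_{e,b_j}$, and
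\[
(E_e)_j=\frac{(-1)^{\sigma(i,j)}}{Z}\sum_{F\in\FF_{e,b_j}}w(F)=A_{ij}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:local} at $b_i$ we have $c_e(F)\equiv c(b_i,F)$, so Proposition~\ref{prop:rule} gives
\[
\wind(F)+\ins(F)\equiv\sum_{s\in I\setminus\{i\}}c(b_s,F).
\]
A flow from $b_i$ to $b_j$ crosses the vertical line through $b_s$ an odd number of times exactly when $b_s$ lies between $b_i$ and $b_j$. This proves the congruence, and Theorem~\ref{theo:main} gives the first equality.

For the second, we check that $\wind(P)+\ins(P)\equiv\sigma(i,j)+\Wind(P)$ for every walk $P$ from $b_i$ to $b_j$. If $P$ has distinct edges, it is an edge flow without self-intersections, and the congruence has just been proved. Otherwise, erase the cycle between the first two occurrences of the first edge to be repeated. By Lemma~\ref{lem:cycle} both sides change parity, and we conclude by induction on the length.
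\end{proof}

Thus, when the $B_j$ are the canonical basis vectors, the edge vectors at the sources are the rows of $A$ with their pivots removed, as in \cite[Corollary 3.13]{AG1}. By Postnikov's theorem \cite{Pos}, the row span of $A$ runs over the whole positroid cell of the graph as the positive weights vary.

\begin{thebibliography}{99}

\bibitem{AG1} S. Abenda, P.G. Grinevich, \emph{Edge vectors on plabic networks in the disk and amalgamation of totally non-negative Grassmannians}, arXiv:1908.07437.

\bibitem{AG2} S. Abenda, P.G. Grinevich, \emph{Internal edge vectors on plabic networks in the disk and a generalization of Talaska formula}, arXiv:2108.03229.

\bibitem{AG3} S. Abenda, P.G. Grinevich, \emph{Geometric nature of relations on plabic graphs and totally non-negative Grassmannians}, arXiv:2111.05782.

\bibitem{AG4} S. Abenda, P.G. Grinevich, \emph{Real regular KP divisors on $\mathtt M$-curves and totally non-negative Grassmannians}, arXiv:2002.04865.

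\bibitem{ALW} M. Aizenman, M. La\'inz Valc\'azar, S. Warzel, \emph{Pfaffian correlation functions of planar dimer covers}, arXiv:1609.02824.

\bibitem{CT} S. Carrozza, A. Tanasa, \emph{Pfaffians and nonintersecting paths in graphs with cycles: Grassmann algebra methods}, arXiv:1611.04889.

\bibitem{CCK} D. Chelkak, D. Cimasoni, A. Kassel, \emph{Revisiting the combinatorics of the 2D Ising model}, arXiv:1507.08242.

\bibitem{DS} H. Duminil-Copin, S. Smirnov, \emph{The connective constant of the honeycomb lattice equals $\sqrt{2+\sqrt2}$}, Ann. of Math. \textbf{175} (2012), 1653--1665.

\bibitem{GSV} M. Gekhtman, M. Shapiro, A. Vainshtein, \emph{Poisson geometry of directed networks in a disk}, arXiv:0805.3541.

\bibitem{Hopf} H. Hopf, \emph{\"Uber die Drehung der Tangenten und Sehnen ebener Kurven}, Compositio Math. \textbf{2} (1935), 50--62.

\bibitem{KC} L.P. Kadanoff, H. Ceva, \emph{Determination of an operator algebra for the two-dimensional Ising model}, Phys. Rev. B \textbf{3} (1971), 3918--3939.

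\bibitem{Lam} T. Lam, \emph{Totally nonnegative Grassmannian and Grassmann polytopes}, Current Developments in Mathematics 2014, International Press, 2016, 51--152.

\bibitem{Mach} J. Machacek, \emph{Boundary measurement matrices for directed networks on surfaces}, arXiv:1609.07525.

\bibitem{Mas} S.J. Mason, \emph{Feedback theory: further properties of signal flow graphs}, Proc. IRE \textbf{44} (1956), 920--926.

\bibitem{Pos} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem{Sp} D.E. Speyer, \emph{Variations on a theme of Kasteleyn, with application to the totally nonnegative Grassmannian}, arXiv:1510.03501.

\bibitem{Tal1} K. Talaska, \emph{A formula for Pl\"ucker coordinates associated with a planar network}, arXiv:0801.4822.

\bibitem{Tal2} K. Talaska, \emph{Determinants of weighted path matrices}, arXiv:1202.3128.

\bibitem{Vie} G.X. Viennot, \emph{Heaps of pieces, I: basic definitions and combinatorial lemmas}, Lecture Notes in Math. \textbf{1234}, Springer, 1986, 321--350.

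\bibitem{Whi} H. Whitney, \emph{On regular closed curves in the plane}, Compositio Math. \textbf{4} (1937), 276--284.

\end{thebibliography}

\end{document}
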